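\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\def\pf{\noindent {\it Proof.} }
\def\qed{\hfill \rule{4pt}{7pt}}
\def\wt{\operatorname{wt}}
\def\Var{\operatorname{Var}}
\def\cS{\mathcal S}\def\cD{\mathcal D}\def\cH{\mathcal H}
\def\cR{\mathcal R}\def\cB{\mathcal B}
\def\PP{\mathbb P}\def\EE{\mathbb E}\def\be{\mathbf e}
\begin{document}
\parskip 6pt

\begin{center}
{\Large\bf Permutations avoiding $4123$ with prescribed descents\\[1mm]
and oscillating Yamanouchi words}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent {\bf Abstract.} Yan and Xu found bijections from $4123$-avoiding
down-up alternating permutations to standard Young tableaux of shape
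$(n,n,n)$ and shifted standard Young tableaux of shape $(n+1,n,n-1)$. We
extend their theorem, with its refinement by the first entry, to an arbitrary
descent set. For every nontrivial periodic descent set we then prove an
asymptotic formula $c\mu^n n^{-\nu}$ with explicit $\mu$ and $\nu$. The
exponent $\nu$ equals $4$, as in the alternating case, exactly when the
descending runs in a period have equal lengths. Otherwise $\nu>4$, and unless
$\nu\in\{5,6,7,9,13\}$ it is irrational and the counting sequence is not
P-recursive. In particular, the $4123$-avoiding permutations with descent set
$\{r,2r,3r,\ldots\}$ have a P-recursive counting sequence if and only if
$r\le 2$.

\noindent {\sc Key words}: pattern avoidance, descent set, Yamanouchi word,
standard Young tableau, P-recursive sequence.\\
\noindent {\sc AMS Mathematical Subject Classifications}: 05A05, 05A16, 60G50.

\section{Introduction}

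Let $\sigma=\sigma_1\sigma_2\ldots\sigma_n$ be a permutation of
$[n]=\{1,2,\ldots,n\}$. An index $i$ is a {\em descent} if
$\sigma_i>\sigma_{i+1}$, and a {\em descending run} is a maximal decreasing
block of adjacent entries. The {\em type} of $\sigma$ is the composition
formed by the lengths of its descending runs, listed {\em from right to
left}. Prescribing the type amounts to prescribing the descent set. Writing
exponents for repetition, the {\em down-up alternating} permutations of
lengths $2n$ and $2n-1$ are those of types $(2^n)$ and $(1,2^{n-1})$. We say
that $\sigma$ {\em avoids} a pattern $\tau$ if no subsequence of $\sigma$ has
the same relative order as $\tau$. Let $\cS_\rho(\tau)$ be the set of
$\tau$-avoiding permutations of type $\rho$, and let $\cD_{n,r}(\tau)$ be the
set of $\tau$-avoiding permutations of $[n]$ whose descents are exactly the
multiples of $r$ below $n$. A sequence is {\em P-recursive} if it satisfies a
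nontrivial linear recurrence with polynomial coefficients.

Alternating permutations avoiding a pattern of length three are counted by
Catalan numbers; see Mansour \cite{Man}. Lewis \cite{L1,L2} related the
patterns $1234$ and $2143$ to tableaux with three rows. Yan and Xu \cite{YX}
gave bijections from $\cS_{(2^n)}(4123)$ to the standard Young tableaux of
shape $(n,n,n)$, and from $\cS_{(1,2^{n-1})}(4123)$ to the shifted standard
Young tableaux of shape $(n+1,n,n-1)$. In both cases the first row of the
tableau ends with $3n-\sigma_1$. Much of the later work concerns equivalences
between patterns \cite{Bona,CCZ,GJ}. Yan \cite{Yan} proved that
$12\ldots k\oplus\tau$ and $k\ldots21\oplus\tau$ are equivalent on alternating
permutations for every nonempty $\tau$, and Zhou and Yan \cite{ZY} studied
refinements by peak sets. Lewis \cite{L2} proposed the sets $\cD_{n,r}(\tau)$
as the next objects to study. Gowravaram and Jagadeesan \cite{GJ} obtained
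inequalities for them, and Luo et al.\ \cite{Luo} recently enumerated them
for patterns of length three.

In this paper we treat $4123$ with an arbitrary descent set. Theorem
\ref{main} is a bijection from $\cS_\rho(4123)$, for every composition
$\rho$, to a set of Yamanouchi words that factor run by run. It records the
first entry, and it contains both cases of the theorem of Yan and Xu. From
the factorization we deduce (Theorem \ref{asym}) that for all compositions
$\alpha,\beta,\gamma$, where $\alpha$ has a part larger than $1$,
$$|\cS_{\beta\alpha^n\gamma}(4123)|\sim c\,\mu^n n^{-\nu}.$$
Here $\mu$ and $\nu$ are explicit and depend only on the multiset of parts of
$\alpha$. We show (Theorem \ref{class}) that $\nu=4$ if and only if these
parts are equal, and that $\nu$ can take no rational values other than
$4,5,6,7,9,13$. For instance, for $r\ge2$,
$$|\cD_{rn,r}(4123)|\sim c_r
\left(\frac{(r+1)^{r+1}}{(r-1)^{r-1}}\right)^{n} n^{-1-2\pi/\arccos(-1/r)},$$
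and this sequence is not P-recursive for any $r\ge3$. So the hook length
formulas of the alternating case have no analogue for these sets. We do not
decide P-recursiveness when $\nu\in\{5,6,7,9,13\}$.

Our first step uses a known technique: one sets aside the records of a
permutation and encodes the other entries by an oscillating tableau
\cite{BWX,CDDSY,Kra}. The asymptotics rest on the limit theorems of Denisov
and Wachtel \cite{DW}. The use of an irrational exponent to disprove
P-recursiveness follows Bostan, Raschel and Salvy \cite{BRS}. Wallner
\cite{Wal} applied that method to generalized ballot sequences, which are
close relatives of our words.

Section 2 contains the bijections. Section 3 proves the asymptotic formula,
and Section 4 studies the arithmetic of the exponent.

\section{$4123$-avoiding permutations with a prescribed descent set}

Fix $d\ge1$. We use words in the {\em unbarred} letters $0,1,\ldots,d$ and
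the {\em barred} letters $\bar1,\ldots,\bar d$. The {\em weight}
$\wt(w)\in\mathbb Z^d$ has as its $i$th coordinate the number of letters $i$
minus the number of letters $\bar i$, for $1\le i\le d$. A word is {\em
Yamanouchi} if the weight of each prefix is a partition, that is, weakly
decreasing and nonnegative. An {\em oscillating Yamanouchi word} is a
Yamanouchi word of weight zero in which every maximal block of barred letters
is immediately preceded by $0$.

We need three standard facts about the Schensted insertion tableau $P(v)$ of
a word $v$ with distinct letters \cite{Ful}.
\begin{itemize}
\item[(a)] The number of rows of $P(v)$ is the length of a longest decreasing
subsequence of $v$.
\item[(b)] Deleting the largest letter from $v$ deletes it from $P(v)$.
\item[(c)] If $a$ and then $b$ are row inserted into a tableau, the second
new cell lies in a weakly higher row than the first if and only if $a<b$.
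\end{itemize}

\begin{lemma}\label{encode}
There is a bijection $\phi$ from the permutations $\sigma$ of $[n]$ avoiding
$(d+2)12\ldots(d+1)$ to the oscillating Yamanouchi words with $n$ unbarred
letters. If these letters are $u_1,\ldots,u_n$ in order, then
\begin{equation}\label{des}
\sigma_{n-i}>\sigma_{n+1-i}\quad\Longleftrightarrow\quad
u_i\ne0\ \mbox{ and }\ u_i\ge u_{i+1}.
\end{equation}
Moreover, $\phi(\sigma)$ ends with a $0$ followed by $\sigma_1-1$ barred
letters.
\end{lemma}

\pf Let $v=v_1\ldots v_n$ be the reverse of $\sigma$. Let $a_1>\cdots>a_q$ be
its right-to-left maxima, so that $a_1=n$ and $a_q=\sigma_1$, and put
$a_{q+1}=0$. Start with the empty tableau and read $v$ from left to right.
\begin{itemize}
\item If the current entry is not one of the $a_j$, row insert it and write
the index of the row that grows.
\item If it is $a_j$, write $0$. Then delete $a_j-1,a_j-2,\ldots,a_{j+1}+1$
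from the tableau in this order, writing $\bar i$ for each deletion from row
$i$.
\end{itemize}
Let $v^{(j)}$ be the subword of entries that precede $a_j$ and are smaller
than $a_j$. The entries after $a_j$ are at most $a_{j+1}$, so the values
strictly between $a_{j+1}$ and $a_j$ are the largest letters of $v^{(j)}$. By
(b) and induction, the tableau equals $P(v^{(j)})$ when $a_j$ is reached,
every deletion removes the largest entry, and the final tableau is empty.

An occurrence of $(d+1)\ldots21(d+2)$ in $v$ can always be made to end at
some $a_j$. By (a), therefore, $\sigma$ avoids $(d+2)12\ldots(d+1)$ if and
only if no tableau has more than $d$ rows. In that case the word
$\phi(\sigma)$ that we have written is an oscillating Yamanouchi word, and it
ends as claimed.

If $v_i$ is a right-to-left maximum, then $v_i>v_{i+1}$. If $v_{i+1}$ is one
and $v_i$ is not, then $v_i<v_{i+1}$. If neither is, (c) applies. This proves
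(\ref{des}).

Conversely, take an oscillating Yamanouchi word with $n$ unbarred letters. As
its weight is zero, it has $n$ letters that are $0$ or barred. Label them
$n,\ldots,1$ from left to right. Now read the word from right to left,
starting with the empty tableau. At $\bar i$, append its label to row $i$;
this label exceeds all entries present. At $i\geq1$, perform reverse
insertion from the end of row $i$ and output the ejected entry. At $0$,
output its label. The Yamanouchi condition makes each step possible, and the
outputs form a permutation $\sigma_1\ldots\sigma_n$.

The label of a $0$ exceeds all earlier outputs. An ejected entry is the label
of a barred letter, and the $0$ preceding the block of that letter has a
larger label, which has already been output. So the labels of the $0$'s are
exactly the left-to-right maxima of $\sigma$. Hence the two procedures undo
each other step by step. \qed

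From now on $d=2$, so that the pattern is $4123$. Define the sets of words
$$\cH_j=\{2^a1^b: a+b=j\},\qquad
\cR=\{0w: w\mbox{ is a word in }\bar1,\bar2\},$$
where $w$ may be empty and $\cH_{-1}=\emptyset$. With juxtaposition denoting
concatenation, put
$$\cB_r=\cR\,\cH_{r-1}\ \cup\ 12\,\cH_{r-2}\qquad(r\ge1).$$
Every word in $\cB_r$ has $r$ unbarred letters.

\begin{theorem}\label{main}
For every composition $\rho=(r_1,\ldots,r_m)$, the map $\phi$ is a bijection
from $\cS_\rho(4123)$ to the set of Yamanouchi words of weight zero in
$$\cH_{r_1-1}\,\cB_{r_2}\cB_{r_3}\cdots\cB_{r_m}\,\cR .$$
The factorization of such a word is unique, and the last factor of
$\phi(\sigma)$ has length $\sigma_1$.
\end{theorem}

\pf Regard each $0$, together with the barred block following it, as a single
symbol $0$. By (\ref{des}), $\sigma$ has type $\rho$ if and only if the
following holds when $u_1\ldots u_n$ is cut into segments of lengths
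$r_1,\ldots,r_m$. The $j$th segment lies in $\cH_{r_j}\cup\cH_{r_j-1}0$, and
at each cut either the left symbol is $0$, or the two symbols are $1,2$ in
this order.

Since $u_n=0$, every segment then ends with $0$ or $1$. So the condition on
the $j$th segment may be replaced by membership in $\cH_{r_j-1}\{0,1\}$, in
which the last symbol is independent of the others. Now move every cut one
symbol to the left, and also cut before $u_n$. The first piece is any word of
$\cH_{r_1-1}$. For $2\le j\le m$, the $j$th piece is either $0$ followed by a
word of $\cH_{r_j-1}$, or $1$ followed by a word of $\cH_{r_j-1}$ that begins
with $2$. The second case cannot occur for $r_j=1$, because the $j$th segment
is then $0$ or $1$. Thus the $j$th piece is any word of $\cB_{r_j}$, the last
piece is any word of $\cR$, and the type imposes no condition linking
different pieces. Each nonempty piece begins with an unbarred letter and has
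a prescribed number of them, so the factorization is unique. The theorem now
follows from Lemma \ref{encode}. \qed

The alternating case reduces to tableaux by a substitution.

\begin{corollary}[Yan and Xu \cite{YX}]
There are bijections from $\cS_{(2^n)}(4123)$ to the standard Young tableaux
of shape $(n,n,n)$, and from $\cS_{(1,2^{n-1})}(4123)$ to the shifted
standard Young tableaux of shape $(n+1,n,n-1)$, under which the first row
ends with $3n-\sigma_1$.
\end{corollary}

\pf We have $\cB_2=\cR\{1,2\}\cup\{12\}$. So a word of $\cH_1\cB_2^{n-1}\cR$
is uniquely a product of factors $a(12)^j0w$ with $a\in\{1,2\}$, $j\ge0$ and
$w$ barred. Replace each factor by $c^{j+1}\,\overline{3-a}\,w$, where $c$ is
a new letter of weight $(1,1)$. This preserves the weight. It also preserves
the Yamanouchi condition: after a prefix of weight $\lambda$, both $a(12)^j$
and $c^{j+1}\,\overline{3-a}$ are allowed exactly when a cell can be added to
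row $a$ of $\lambda$. We obtain each Yamanouchi word of weight zero in
$c,\bar2,\bar1$ with $n$ letters $c$ exactly once.

Rename $c,\bar2,\bar1$ as $1,2,3$. A prefix with $n_i$ letters $i$ had weight
$(n_1-n_3,n_1-n_2)$, which is a partition if and only if $n_1\ge n_2\ge n_3$.
So placing $t$ in the row named by the $t$th letter gives a bijection with
the standard tableaux of shape $(n,n,n)$.

For the type $(1,2^{n-1})$, the first factor has the form $(12)^j0w$. Replace
it by $c^{j+2}\bar2w$, which raises its weight by $(2,1)$, and treat the
other factors as before. After renaming, we obtain the words of content
$(n+1,n,n-1)$ that begin with $1^{j+2}2$ for some $j\ge0$ and satisfy
$n_1>n_2>n_3$ from that point on. These encode the shifted standard tableaux.
In both cases exactly $\sigma_1$ letters follow the last $c$. \qed

\begin{example}\rm
For $\sigma=63758142$, of type $(2^4)$, we find
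$$\phi(\sigma)=1\cdot12\cdot01\cdot02\cdot0\bar1\bar2\bar1\bar2\bar1 .$$
The substitution gives $112121332323$, that is, the tableau with rows
$(1,2,4,6)$, $(3,5,9,11)$ and $(7,8,10,12)$.
\end{example}

\section{$4123$-avoiding permutations with a periodic descent set}

Fix a composition $\alpha=(r_1,\ldots,r_\ell)$ of $N$ with at least one part
larger than $1$. Let $\zeta$ be the positive solution of
\begin{equation}\label{zeta}
\sum_{i=1}^{\ell}\frac{r_i\zeta}{r_i-1+\zeta}=N\,\frac{1-\zeta}{1+\zeta}.
\end{equation}
It is unique and lies in $(0,1)$. Indeed, for $\zeta>0$ the left side is
positive and nondecreasing and starts below $N$, while the right side
decreases from $N$ and vanishes at $1$. Put
$$\kappa=\frac{1+\zeta}{1-\zeta},\qquad b_i=\frac{r_i\zeta}{r_i-1+\zeta},$$
$$M=\sum_i(r_i-\kappa b_i)^2,\qquad Q=\sum_i r_i(r_i-1)+4N\zeta .$$
Lemma \ref{cov} will show that $M<Q$. Define
\begin{equation}\label{const}
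\mu=\Big(1+\frac1\zeta\Big)^{N}\prod_{i=1}^{\ell}\frac{r_i-1+\zeta}{1-\zeta},
\qquad \theta=\arctan\sqrt{3-\frac{3M}{Q}},\qquad \nu=1+\frac\pi\theta .
\end{equation}

For $y=(y_1,y_2)$ write $y^{\pm}=y_1\pm y_2$ and $\|y\|=|y_1|+|y_2|$. For
$x>2$ we have
\begin{equation}\label{sum}
\sum_{w\in\cR}x^{\wt(w)^+}=\frac{x}{x-2},\qquad
\sum_{w\in\cB_r}x^{\wt(w)^+}=\frac{r\,x^r}{x-2}+(r-1)x^r .
\end{equation}
Take $x=1+1/\zeta$. The two sums become $\kappa$ and
$x^r(r-1+\zeta)/(1-\zeta)$. So we may choose a random word
$W\in\cB_{r_1}\cdots\cB_{r_\ell}$ with
\begin{equation}\label{law}
\PP(W=w)=x^{\wt(w)^+}/\mu .
\end{equation}
Its $\ell$ factors are independent, and its length has an exponentially
decaying tail. Let $X=\wt(W)$.

\begin{lemma}\label{cov}
The vector $X$ has mean zero, $X^+$ and $X^-$ are uncorrelated,
$\Var X^-=Q/3$, and
\begin{equation}\label{var}
\Var X^+=Q-M=\frac{2N\zeta}{1-\zeta}
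+\kappa^2\zeta(1-\zeta)\sum_i\frac{r_i(r_i-1)}{(r_i-1+\zeta)^2}.
\end{equation}
\end{lemma}

\pf Equation (\ref{zeta}) and the identities
$r_ib_i=\zeta r_i+(1-\zeta)b_i$ and $\kappa\zeta=\kappa-1-\zeta$ give
\begin{equation}\label{id}
\kappa\sum_i b_i=N,\qquad \kappa\sum_i r_ib_i=N(\kappa-2\zeta).
\end{equation}
By (\ref{sum}), the $i$th factor of $W$ lies in $\cR\cH_{r_i-1}$ with
probability $b_i$. In that case the length $\Gamma$ of its part in $\cR$ is
geometric, with mean $\kappa$ and second moment $2\kappa^2-\kappa$, and the
factor contributes $r_i-\Gamma$ to $X^+$. Otherwise it contributes $r_i$.
Hence $\EE X^+=\sum(r_i-\kappa b_i)=0$ and
$$\Var X^+=(2\kappa-1)N-\kappa^2\sum_i b_i^2
=(\kappa-1)N+\kappa^2\sum_i b_i(1-b_i).$$
The last expression is the right side of (\ref{var}). By (\ref{id}) we also
have $M=\sum r_i^2-2N(\kappa-2\zeta)+\kappa^2\sum b_i^2$, so
$\Var X^++M=Q$.

Given the case and the value of $\Gamma$ in each factor, the barred letters
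and the parts in the sets $\cH_j$ are independent and uniform. So $X^-$ has
conditional mean zero, which gives $\EE X^-=\EE X^+X^-=0$. A barred letter
contributes $1$ to the conditional variance, and a uniform word of $\cH_j$
contributes $j(j+2)/3$. Thus
\begin{align*}
3\Var X^-&=\sum_i\big[b_i(r_i^2-1+3\kappa-3)+(1-b_i)r_i(r_i-2)\big]\\
&=\sum_i r_i^2-2N+\frac N\kappa\,(5\kappa-4-4\zeta)=Q .
\end{align*}
This completes the proof. \qed

Let $W_1,W_2,\ldots$ be independent copies of $W$, with lengths
$L_1,L_2,\ldots$, and let $S_n=\wt(W_1\cdots W_n)$. Put
$$\delta(y)=\min(y_1-y_2,\,y_2),\qquad K=\{y:\delta(y)>0\},\qquad
C=\{y\in\mathbb Z^2:\delta(y)\ge0\},$$
and $\be=(2,1)$. Thus $C$ is the set of partitions with at most two rows. We
have $\delta(y+s\be)=\delta(y)+s$ and $|\delta(y+v)-\delta(y)|\le\|v\|$. For
lattice points $y,z\in K$ let
$$\tau_y=\min\{n:y+S_n\notin K\},\qquad
k_n(y,z)=\PP(\tau_y>n,\ y+S_n=z).$$
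Primes refer to the walk $-S_n$, so that $k_n(y,z)=k'_n(z,y)$.

By Lemma \ref{cov}, the map $y\mapsto(y^+/\sqrt{Q-M},\,y^-/\sqrt{Q/3})$ gives
$X$ the identity covariance matrix and sends $K$ to a wedge of angle
$\theta$. The words $01^{r-1}$ and $121^{r-2}$ of $\cB_r$ show that $X$ takes
the values $(N-\ell,0)$ and $(N-\ell,1)$. Inserting barred letters, it also
takes every value $(N-\ell-a,-b)$ with $a,b\ge0$. Hence the walk is strongly
aperiodic on $\mathbb Z^2$, and both $S_n$ and $-S_n$ can go to infinity in
an interior direction of $K$ by steps in $C$. Under these conditions,
Theorems 1, 2, 5, 6 and Lemma 13 of Denisov and Wachtel \cite{DW} give the
following, for both walks, with $p=\pi/\theta$.
\begin{itemize}
\item[(D1)] There is a function $V$, positive on $K$ and zero elsewhere, with
$\PP(\tau_y>n)\sim V(y)n^{-p/2}$ and $\EE V(y+X)=V(y)$ for $y\in K$. For each
$\eta>0$, $V(y)$ is of exact order $\|y\|^p$ as $y\to\infty$ with
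$\delta(y)\ge\eta\|y\|$.
\item[(D2)] Conditioned on $\tau_y>n$, the vector $(y+S_n)/\sqrt n$ converges
weakly to a probability law with a positive density on $K$.
\item[(D3)] For fixed $y$, $\sup_zk_n(y,z)=O(n^{-p/2-1})$. For fixed $y$ and
$z$, $k_n(y,z)\sim c_0V(y)V'(z)n^{-p-1}$, where $c_0>0$.
\end{itemize}
By (D1), $V$ is {\em monotone}: $V(y+v)\ge V(y)$ for $v\in C$.

These results constrain the walk only at the ends of the words $W_i$, whereas
the Yamanouchi condition applies after every letter. The next lemma closes
this gap. For $y,z\in C$, let $q_n(y,z)$ be the probability that $y+S_n=z$
and that $y+\wt(u)\in C$ for every prefix $u$ of $W_1\cdots W_n$.

\begin{lemma}\label{limit}
For $y,z\in C$, the sequence $n^{p+1}q_n(y,z)$ converges. It is bounded by
$c_y(1+\|z\|)^p$, where $c_y$ does not depend on $z$. Its limit is positive
if $z=y$ and $\delta(y)$ is large enough.
\end{lemma}

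\pf {\em Step 1: the bound.} We have $q_n(y,z)\le k_n(y+\be,z+\be)$, so it
suffices to bound $k_n(y,z)$ for $y,z\in K$. Cutting the walk in the middle
and using (D3), we get
$$k_n(y,z)=O(n^{-p/2-1})\,\PP(\tau'_z>\lfloor n/2\rfloor)$$
uniformly in $z$. Let $m=\|z\|^2$. If $m$ is large, (D1) and (D2) show that,
with probability at least a constant times $m^{-p/2}$, the walk $\be-S_i$
stays in $K$ up to time $m$ and $\delta(\be-S_m)\ge\sqrt m$. It then lies in
$z+C$. Hence
$$\PP(\tau'_z>n)=O(\|z\|^p)\,\PP(\tau'_{\be}>m+n)=O(\|z\|^pn^{-p/2}).$$
The finitely many remaining $z$ are covered by (D1). This proves the bound.

{\em Step 2: few words come near the boundary.} Fix $y\in K$ and write
$Y_i=y+S_i$ and $\tau=\tau_y$. Let $\widehat\PP$ be the probability law under
which $(W_1,\ldots,W_n)$ has density $V(Y_n)1_{\{\tau>n\}}/V(y)$ for every
$n$. It exists by (D1). Call $W_i$ {\em dangerous} if
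$\delta(Y_{i-1})\le L_i$. While a word that is not dangerous is read, the
position stays in $K$ after every letter. We claim that
\begin{equation}\label{danger}
\sum_{i\ge1}\widehat\PP(W_i\mbox{ is dangerous})<\infty .
\end{equation}
For integers $s\ge1$ put
$$A_s=\sum_{i\ge0}\EE\big[V(Y_i+s\be);\ \tau>i,\ \delta(Y_i)\le s\big].$$
By the central limit theorem and Kolmogorov's inequality, there are $\eta>0$
and an integer $a$ with the following property for all large $s$. From any
$v\in K$ with $\delta(v)\le s$, with probability at least $\eta$, the walk
leaves $K$ within $s^2$ steps at a point $v^*$ with $\|v^*-v\|\le as$. Then
$V(v^*+(a+1)s\be)\ge V(v+s\be)$ by monotonicity. At most $s^2$ indices $i$
satisfy $i<\tau\le i+s^2$, so the Markov property gives
$$\eta A_s\le s^2\,\EE\big[V(Y_\tau+(a+1)s\be);\ \tau<\infty\big]
\le s^2\,V(y+(a+1)s\be)=O(s^{p+2}).$$
The second inequality holds because $V(Y_{\min(n,\tau)}+(a+1)s\be)$ is a
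nonnegative martingale. As $A_s$ increases with $s$, it is finite for all
$s$. If $L_{i+1}=s$, then $V(Y_{i+1})\le V(Y_i+s\be)$. So the sum in
(\ref{danger}) is at most $V(y)^{-1}\sum_s\PP(L_1=s)A_s$. This is finite
because $L_1$ has an exponential tail.

{\em Step 3: passage to bridges.} Fix also $z\in K$, and let $\PP_n$ be the
law conditioned on $\tau>n$ and $Y_n=z$. Let $\widehat\PP'$ be the analogue
of $\widehat\PP$ for the words read backwards from $z$. Step 2 applies to it
as well. By (D3), for fixed $j$ the joint law of the first $j$ and the last
$j$ words under $\PP_n$ converges pointwise, and hence in total variation, to
their law under $\widehat\PP\times\widehat\PP'$.

Let $m=\lceil n/2\rceil$ and let $E$ be an event determined by
$W_1,\ldots,W_m$. By (D3),
$$\PP_n(E)=\frac{\EE[k_{n-m}(Y_m,z);\ E,\ \tau>m]}{k_n(y,z)}
=O(n^{p/2})\,\PP(E,\ \tau>m).$$
Given $\varepsilon>0$, use (D2) to choose a compact set $D\subset K$ with
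$\PP(Y_m/\sqrt m\notin D\mid\tau>m)<\varepsilon$ for large $m$. When
$Y_m/\sqrt m\in D$, the value $V(Y_m)$ is of order $n^{p/2}$. So for large
$n$,
$$\PP_n(E)\le c'\varepsilon+c_\varepsilon\widehat\PP(E),$$
where the constants do not depend on $n$ or $E$, and $c'$ does not depend on
$\varepsilon$. With (\ref{danger}) this gives
$$\lim_{j\to\infty}\limsup_{n\to\infty}
\PP_n(\mbox{some $W_i$ with $j<i\le m$ is dangerous})=0 .$$
The same holds for the second half of the walk, read backwards.

For an integer $h\ge0$, let $G_h$ be the event that the position satisfies
$\delta>-h$ after every letter. We have shown that $G_h$ need only be checked
on the first $j$ and last $j$ words, up to an error that vanishes as
$n\to\infty$ and then $j\to\infty$. Therefore
$$\lim_{n\to\infty}\PP_n(G_h)=\widehat\PP(G_h)\,\widehat\PP'(G_h).$$
Since $q_n(y-\be,z-\be)=k_n(y,z)\PP_n(G_0)$, the convergence asserted in the
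lemma follows from (D3).

Finally, by (\ref{danger}) there are almost surely only finitely many
dangerous words. So both factors of the limit are positive when $h$ is large.
For $v\in y+h\be+C$ we have $q_n(v,v)\ge k_n(y,y)\PP_n(G_h)$, with $z=y$.
This proves the last assertion. \qed

\begin{theorem}\label{asym}
Let $\alpha$ be a composition with a part larger than $1$, and let $\beta$
and $\gamma$ be any compositions, possibly empty. With $\mu$ and $\nu$ as in
(\ref{const}), there is a constant $c>0$ such that
$$|\cS_{\beta\alpha^n\gamma}(4123)|\sim c\,\mu^nn^{-\nu}.$$
\end{theorem}

\pf Replacing $\beta$ by $\beta\alpha^{n_0}$ only shifts $n$, so we may
assume that $\beta$ ends with many copies of $\alpha$. By Theorem \ref{main},
we count the Yamanouchi words $u\,w_1\cdots w_n\,v$ of weight zero with
$$u\in\cH_{\beta_1-1}\cB_{\beta_2}\cB_{\beta_3}\cdots,\qquad
w_i\in\cB_{r_1}\cdots\cB_{r_\ell},\qquad
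v\in\cB_{\gamma_1}\cB_{\gamma_2}\cdots\cR .$$
Let $f(y)$ be the number of such Yamanouchi words $u$ of weight $y$. There
are finitely many in all. Using the factors $01^{r-1}$ and $121^{r-2}$, we
see that $f(y)>0$ for some $y$ with $\delta(y)$ as large as we wish, provided
$n_0$ is large.

Let $g(z)$ be the number of words $v$ that lead from $z\in C$ to the origin
within $C$. Taking the factors $01^{r-1}$ and then removing all cells shows
that $g(z)\ge1$. Fix $\xi$ with $2<\xi<x$. By (\ref{sum}), the sum of
$\xi^{\wt(v)^+}$ over all $v$ is finite, so $g(z)=O(\xi^{z^+})$. Now
(\ref{law}) gives
$$|\cS_{\beta\alpha^n\gamma}(4123)|
=\mu^n\sum_{y,z\in C}f(y)\,g(z)\,x^{y^+-z^+}q_n(y,z).$$
By Lemma \ref{limit} and dominated convergence, $n^{p+1}$ times the sum
converges. At least one term with $z=y$ has a positive limit. \qed

\section{$4123$-avoiding permutations and P-recursiveness}

We keep the notation of Section 3. We shall use the following result
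\cite[Theorem 3]{BRS}: an integer sequence asymptotic to $c\mu^nn^{-\nu}$,
with $c>0$ and $\nu$ irrational, is not P-recursive. To decide when $\nu$ is
rational, we examine the Galois conjugates of $\zeta$. Regard $M$, $Q$ and
$T=3-3M/Q$ as rational functions of $\zeta$ with rational coefficients, so
that $T(\zeta)=\tan^2\theta$.

\begin{lemma}\label{conj}
If $\zeta'\ne\zeta$ is a conjugate of $\zeta$ over $\mathbb Q$, then
$T(\zeta')$ is real, and either $T(\zeta')<0$ or $T(\zeta')\ge3$.
\end{lemma}

\pf The number $\zeta'$ is a nonzero solution of (\ref{zeta}). In the upper
half-plane, the left side of (\ref{zeta}) has nonnegative imaginary part and
the right side has negative imaginary part. So all solutions are real. The
positive solution is unique, and hence $\zeta'<0$.

The second equality in (\ref{var}) is a relation with rational coefficients,
so it also holds at $\zeta'$. Its right side is negative there. Thus
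$Q(\zeta')<M(\zeta')$. Moreover $M(\zeta')\ge0$, being a sum of real squares,
and $Q(\zeta')\neq0$ because $Q(\zeta)\ne0$. If $Q(\zeta')>0$ we get
$T(\zeta')<0$, and if $Q(\zeta')<0$ we get $T(\zeta')\ge3$. \qed

\begin{theorem}\label{class}
Let $\alpha,\beta,\gamma$ be as in Theorem \ref{asym}. If all parts of
$\alpha$ are equal, then $\nu=4$. Otherwise $\nu>4$, and one of the following
holds.
\begin{itemize}
\item[{\upshape(i)}] The exponent $\nu$ is irrational, and the sequence
$|\cS_{\beta\alpha^n\gamma}(4123)|$ is not P-recursive.
\item[{\upshape(ii)}] We have $\nu\in\{5,6,7,9,13\}$, and $\zeta$ has degree
at most two over $\mathbb Q$.
\end{itemize}
\end{theorem}

\pf The numbers $r_i-\kappa b_i$ have sum zero, and $r_i-\kappa b_i=0$ if and
only if $r_i=1-\zeta+\kappa\zeta$. So $M=0$ if and only if all parts are
equal. In that case $\theta=\pi/3$ and $\nu=4$. Otherwise $\theta<\pi/3$ and
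$\nu>4$.

If $\nu$ is irrational, (i) follows from Theorem \ref{asym} and the result
quoted above. Suppose instead that $\theta=a\pi/t<\pi/3$ with $a,t$ coprime,
so that $t\ge4$. The conjugates of
$\tan^2\theta=(1-\cos2\theta)/(1+\cos2\theta)$ are the distinct positive
numbers $\tan^2(j\pi/t)$ with $1\le j<t/2$ and $\gcd(j,t)=1$. Each is the
value of $T$ at a conjugate of $\zeta$. By Lemma \ref{conj}, only $T(\zeta)$
can be smaller than $3$. Hence $a$ is the only positive integer below $t/3$
that is coprime to $t$. In particular $a=1$ and $\nu=t+1$.

Let $q$ be the least prime not dividing $t$. Then $t\le3q$. If $q=2$, this
forces $t=5$. If $q=3$, it forces $t\in\{4,8\}$, and if $q=5$, it forces
$t\in\{6,12\}$. If $q\ge7$, let $q'$ be the preceding prime. Then $6q'$
divides $t$, while $6q'>3q$ by Bertrand's postulate, a contradiction. So
$\nu\in\{5,6,7,9,13\}$.

Lemma \ref{conj} also shows that $T(\zeta')\ne T(\zeta)$ for every conjugate
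$\zeta'\ne\zeta$. Therefore $\mathbb Q(\zeta)=\mathbb Q(\cos(2\pi/t))$, which
has degree at most two for these five values of $t$. \qed

We now apply these results to the sets proposed by Lewis.

\begin{theorem}
Fix $r\ge2$ and $1\le s\le r$, and let
$x=\frac12\big(3+\sqrt{(r+7)/(r-1)}\,\big)$. There are constants $c,c'>0$
such that
\begin{align*}
|\cD_{rn+s,r}(4123)|&\sim c\left(\frac{(r+1)^{r+1}}{(r-1)^{r-1}}\right)^{n}
n^{-1-2\pi/\arccos(-1/r)},\\
|\cD_{rn+s,r}(1432)|&\sim c'\left(\frac{x^{r+1}}{(x-2)^2}\right)^{n}n^{-4}.
\end{align*}
The first sequence is P-recursive if and only if $r=2$. For each of the two
sequences, the ratio of consecutive terms is eventually a rational function
of $n$ if and only if $r=2$.
\end{theorem}

\pf The permutations in $\cD_{rn+s,r}(4123)$ are those of type
$(1^{s-1})\,\alpha^n\,(1)$ with $\alpha=(2,1^{r-2})$. Here $\zeta=1/r$, $Q=6$
and $M=4(r-2)/(r-1)$. So $\mu$ is as stated and $\tan^2\theta=(r+1)/(r-1)$,
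that is, $\cos2\theta=-1/r$. For $r\ge3$ we have $\pi/4<\theta<\pi/3$. Hence
$4<\nu<5$, and case (i) of Theorem \ref{class} applies.

Complementation maps $\cD_{rn+s,r}(1432)$ onto $\cS_{(s,r^n)}(4123)$. For
$\alpha=(r)$, equation (\ref{zeta}) reads $2\zeta^2=(r-1)(1-\zeta)$. This
gives $1+1/\zeta=x$ and $\mu=x^{r+1}/(x-2)^2$. For $r\ge3$, the integer
$(r+7)(r-1)=(r+3)^2-16$ is not a square, and the conjugate $3-x$ of $x$ lies
in $(0,1)$. So $\mu>1$ has a conjugate smaller than $1$ and is irrational. A
rational function with rational values at the large integers cannot have an
irrational limit.

For $r=2$, both sequences are given by hook length formulas \cite{YX}. \qed

Case (ii) of Theorem \ref{class} is rare. The angle $\theta$ depends only on
the proportions in which the part sizes occur in $\alpha$, and it does so
analytically. For a fixed finite set of at least two sizes it is not
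constant, since it tends to $\pi/3$ as the proportion of the largest size
tends to $1$. So the proportions in case (ii) lie in a closed set of measure
zero. The case does occur, however.

\begin{example}\rm
For $\alpha=(1^{240},2^{28},8^{75})$ we have $\zeta=1/2$, $M=4032$ and
$Q=6048$. Thus $\theta=\pi/4$ and $\nu=5$. Our argument does not decide
whether the corresponding sequences are P-recursive.
\end{example}

\begin{thebibliography}{99}\small

\bibitem{BWX} J. Backelin, J. West and G. Xin, Wilf-equivalence for singleton
classes, {\em Adv. Appl. Math.} {\bf 38} (2007), 133--148.

\bibitem{Bona} M. B\'ona, On a family of conjectures of Joel Lewis on
alternating permutations, {\em Graphs Combin.} {\bf 30} (2014), 521--526.

\bibitem{BRS} A. Bostan, K. Raschel and B. Salvy, Non-D-finite excursions in
the quarter plane, {\em J. Combin. Theory Ser. A} {\bf 121} (2014), 45--63.

\bibitem{CCZ} J.N. Chen, W.Y.C. Chen and R.D.P. Zhou, On pattern avoiding
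alternating permutations, {\em European J. Combin.} {\bf 40} (2014), 11--25.

\bibitem{CDDSY} W.Y.C. Chen, E.Y.P. Deng, R.R.X. Du, R.P. Stanley and C.H.
Yan, Crossings and nestings of matchings and partitions, {\em Trans. Amer.
Math. Soc.} {\bf 359} (2007), 1555--1575.

\bibitem{DW} D. Denisov and V. Wachtel, Random walks in cones, {\em Ann.
Probab.} {\bf 43} (2015), 992--1044.

\bibitem{Ful} W. Fulton, {\em Young Tableaux}, Cambridge University Press,
1997.

\bibitem{GJ} N. Gowravaram and R. Jagadeesan, Beyond alternating
permutations: pattern avoidance in Young diagrams and tableaux, {\em
Electron. J. Combin.} {\bf 20(4)} (2013), P17.

\bibitem{Kra} C. Krattenthaler, Growth diagrams, and increasing and
decreasing chains in fillings of Ferrers shapes, {\em Adv. Appl. Math.}
{\bf 37} (2006), 404--431.

\bibitem{L1} J.B. Lewis, Pattern avoidance for alternating permutations and
Young tableaux, {\em J. Combin. Theory Ser. A} {\bf 118} (2011), 1436--1450.

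\bibitem{L2} J.B. Lewis, Generating trees and pattern avoidance in
alternating permutations, {\em Electron. J. Combin.} {\bf 19(1)} (2012), P21.

\bibitem{Luo} Z. Luo, J. Wang, Z. Yang, F. Zhao and T. Zhao, Classical and
vincular patterns of length three in generalized alternating permutations,
arXiv:2607.26507.

\bibitem{Man} T. Mansour, Restricted $132$-alternating permutations and
Chebyshev polynomials, {\em Ann. Comb.} {\bf 7} (2003), 201--227.

\bibitem{Wal} M. Wallner, On the critical exponents of generalized ballot
sequences in three dimensions and large tandem walks, arXiv:2105.12155.

\bibitem{Yan} S.H.F. Yan, On Wilf equivalence for alternating permutations,
{\em Electron. J. Combin.} {\bf 20(3)} (2013), P58.

\bibitem{YX} S.H.F. Yan and Y. Xu, Alternating permutations with restrictions
and standard Young tableaux, arXiv preprint, March 2012.

\bibitem{ZY} R.D.P. Zhou and S.H.F. Yan, Equidistribution of set-valued
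statistics on standard Young tableaux and transversals, arXiv:2306.04382.

\end{thebibliography}
\end{document}
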